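\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Multilateral matrix inversions by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlosser obtained three multilateral matrix inverses, associated with the
root systems $A_r$, $C_r$ and $D_r$, by specializing three multivariable
${}_6\psi_6$ summations. We prove them without using any hypergeometric
summation theorem. The summand of each orthogonality relation is a
determinant. Off the diagonal, its sum telescopes to zero. On the diagonal,
it can be summed entry by entry, which gives a classical elliptic
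determinant. The $C_r/D_r$ inverse needs a factor that is missing from its
original statement. We show that with this factor the inverse is two-sided,
although it had been described as only one-sided.
\end{abstract}

\maketitle

\section{Introduction}

The matrix with entries
\begin{equation*}
g_{kl}=\frac{1-aq^{2k}}{1-a}\,
\frac{(c)_{k+l}\,(a/b)_{k-l}}{(bq)_{k+l}\,(aq/c)_{k-l}}\,q^{k-l},
\qquad k,l\in\Z,
\end{equation*}
is not triangular, yet it has an inverse whose entries factor completely.
Schlosser~\cite{S2} read this off from Bailey's ${}_6\psi_6$ summation. The
main result of his paper \cite{S} consists of three extensions to matrices
indexed by $\Z^r$ \cite[Thms.~3.1, 3.3, 3.5]{S}. As applications he deduced
three multivariable ${}_8\psi_8$ summations.

The proofs in \cite{S} rest on three multivariable ${}_6\psi_6$ summations,
two due to Gustafson~\cite{G1,G2} and one to Schlosser~\cite{S4}. Each is a
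substantial theorem. The last one, for instance, is reached from a
terminating sum by a limit and an $r$-fold analytic continuation. Sums of
Gustafson's type have since been reproved by $q$-difference equations (see
e.g.\ \cite{IF}), and the more recent multilateral inverse in \cite{S5} is
again extracted from such a sum. We know of no earlier direct proof of the
three inversions for $r>1$.

We show that these summations are not needed. Our proof assumes only Cauchy's
determinant and the fact that an elliptic function with at most one simple
pole is constant. It treats the three inverses together, and gives absolute
convergence along the way.

The closest earlier argument is that of Ma~\cite{Ma}, who recovered the case
$r=1$ by telescoping. Turning a multiple sum into a determinant of single
sums is a familiar device, see e.g.\ \cite{RS}; Rosengren~\cite{R2} used
series expansions of Frobenius' elliptic determinant in this way.
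Lemma~\ref{fs} is classical, and the proof we include is that of Frobenius
and Stickelberger~\cite{FS}. Our contribution is to put the orthogonality
relations into determinant form, and to observe that two columns then make
the whole sum telescope.

The statement of \cite[Thm.~3.5]{S} is false for $r\ge2$, because a diagonal
factor has been omitted. We prove it with that factor restored. We also prove
the dual relation, which was reported to fail in \cite[Rem.~3.6]{S}. All
references to \cite{S} are to the arXiv version of August 2006, which we have
not compared with the journal version.

Section~\ref{secpre} contains the notation and three lemmas. The inversions
are stated and proved in Section~\ref{secmmi}. In Section~\ref{sec88} we
recover the ${}_8\psi_8$ summations from them, and the Appendix discusses the
omitted factor.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
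Fix $0<|q|<1$, and put $(t)_\infty=\prod_{j\ge0}(1-tq^j)$ and
$(t)_k=(t)_\infty/(tq^k)_\infty$ for $k\in\Z$. Several arguments indicate a
product, and an exponent $\pm$ indicates the product over both signs. Let
\begin{equation*}
\br t=(qt,q/t)_\infty,\qquad \theta(t)=(1-t)\br t,\qquad
\zeta(t)=-t\theta'(t)/\theta(t).
\end{equation*}
From $\theta(qt)=\theta(1/t)=-\theta(t)/t$ we get
\begin{equation}\label{zper}
\zeta(qt)=\zeta(t)+1,\qquad \zeta(1/t)=-\zeta(t)-1.
\end{equation}
Logarithmic differentiation gives
$\zeta(t)=\sum_{k\ge0}\big(\frac1{1-tq^k}-1\big)+\sum_{k<0}\frac1{1-tq^k}$.
Hence, with absolute convergence,
\begin{equation}\label{zsum}
\sum_{k\in\Z}\Big(\frac1{1-sq^k}-\frac1{1-tq^k}\Big)=\zeta(s)-\zeta(t).
\end{equation}

For $\bk\in\Z^r$ we write $|\bk|=k_1+\dots+k_r$. For a list $z$ of numbers,
$\Delta(z)=\prod_{i<j}(z_i-z_j)$, and $Z$ is the product of the entries. The
letters $C,U,V,W$ are used in the same way. We abbreviate $\tilde t=t+1/t$,
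entrywise for lists. A determinant is written by displaying a typical row.

Parameters are always \emph{generic}: they are nonzero, and no nontrivial
Laurent monomial in them lies in $q^{\Z}$. This is how we read the word
``indeterminate'' in \cite{S}.

\subsection{Determinants of Cauchy type}
Let $w=(w_0,\dots,w_r)$. In \emph{type $A$} let $z=(z_0,\dots,z_r)$, and in
\emph{type $C$} let $z=(z_1,\dots,z_r)$. Unless a range is shown, $i$ runs
over the indices of $z$ and $j$ over those of $w$. Define
\begin{subequations}\label{K}
\begin{align}
K_A(z,w)&=\det_{0\le i\le r}\bigg(1,\
\Big[\frac1{1-z_iw_j}-\frac1{1-z_iw_0}\Big]_{j=1}^r\bigg)\notag\\
&=(1-ZW)\,\frac{\Delta(z)\Delta(w)}{\prod_{i,j}(1-z_iw_j)},\label{KA}\\
K_C(z,w)&=\det_{0\le j\le r}\bigg(1,\
\Big[\frac1{1-z_iw_j}-\frac1{1-w_j/z_i}\Big]_{i=1}^r\bigg)\notag\\
&=(-1)^{\binom r2}\,
\frac{\Delta(\tilde z)\Delta(\tilde w)\prod_i(z_i-1/z_i)}
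{\prod_{i,j}(\tilde w_j-\tilde z_i)}.\label{KC}
\end{align}
\end{subequations}
Both evaluations come from Cauchy's determinant. For \eqref{KA}, put
$e_{ij}=1/(1-z_iw_j)$, so that
$\det(e_{ij})=\Delta(z)\Delta(w)/\prod_{i,j}(1-z_iw_j)$ and
$\det(e_{ij}-1)=ZW\det(e_{ij})$. In both determinants subtract column $0$
from the other columns. Their difference is then the determinant in
\eqref{KA}. In \eqref{KC}, the bracket equals
$(z_i-1/z_i)/(\tilde w_j-\tilde z_i)$. So it suffices to multiply Cauchy's
$\det_{0\le i,j\le r}\big(1/(\tilde w_j-\tilde z_i)\big)$ by $-\tilde z_0$
and let $\tilde z_0\to\infty$.

Let $E_A$ and $E_C$ be the determinants in \eqref{K} with every fraction
$1/(1-t)$ replaced by $\zeta(t)$. By \eqref{zper}, multiplying one variable
by $q$ changes the columns only by multiples of the column of ones. Thus
$E_A$ and $E_C$ are \emph{periodic}, that is, unchanged when any variable is
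multiplied by $q$. Finally, put
\begin{align*}
N_A(u,v)&=\frac{\prod_{i,j}\br{u_iv_j}}
{\br1^r\,\br{UV}\prod_{0\le i<j\le r}\br{u_i/u_j}\br{v_i/v_j}},\\
N_C(u,v)&=\frac{\prod_{i,j}\br{v_ju_i^\pm}}
{\br1^r\prod_i\br{u_i^2}\prod_{1\le i<j\le r}\br{u_iu_j^\pm}
\prod_{0\le i<j\le r}\br{v_iv_j^\pm}}.
\end{align*}
We drop the subscripts $A$, $C$ from statements that hold in both types.

\begin{Lemma}[({\sc Frobenius--Stickelberger})]\label{fs}
We have $E(u,v)=K(u,v)/N(u,v)$. In particular, $E_A(u,v)=E_A(v,u)$.
\end{Lemma}

\begin{proof}
For $r=0$ all three quantities equal $1$. For $r\ge1$, regard them as
functions of $t=v_r$. Then $K/N$ is a constant times
\begin{equation*}
\frac{\theta(UV)\prod_{j<r}\theta(t/v_j)}{\prod_i\theta(tu_i)}
\quad\text{(type $A$)},\qquad
\frac{\prod_{j<r}\theta(tv_j^\pm)}{\prod_i\theta(tu_i^\pm)}
\quad\text{(type $C$)},
\end{equation*}
which is periodic. The periodic function $E$ has at most simple poles, all at
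zeros of these denominators. It vanishes at $t=v_j$ for $j<r$. In type $C$ it
also vanishes at $t=1/v_j$, since by \eqref{zper} its last row is invariant
under $t\mapsto1/t$. So $NE/K$ has at most one simple pole on
$\mathbb C^*/q^{\Z}$, and is constant.

Now let $t\to1/u_r$. Only the lower right entry of either determinant has a
pole there, so $(1-tu_r)E$ and $(1-tu_r)K$ tend to the determinants for
$r-1$. As $\br s=\br{1/s}$, the product $N$ also tends to its value for
$r-1$. By induction the constant is $1$.
\end{proof}

\subsection{Sums of determinants}

\begin{Lemma}\label{sum}
For $0\le i\le r$, let $\psi_i$ be a bounded function on $\Z$, and let
$h_{i1},\dots,h_{ir}$ be absolutely summable functions on $\Z$. Then
\begin{equation*}
\Sigma=\sum_{k_0+\dots+k_r=0}\ \det_{0\le i\le r}
\big(\psi_i(k_i),h_{i1}(k_i),\dots,h_{ir}(k_i)\big)
\end{equation*}
converges absolutely.
\begin{enumerate}
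\item[(a)] If every $\psi_i$ equals $1$, then
$\Sigma=\det\big(1,\sum_kh_{i1}(k),\dots,\sum_kh_{ir}(k)\big)$.
\item[(b)] If $h_{i1}(k)=\psi_i(k+1)-\psi_i(k)$ and
$\psi_i(-\infty)=\kappa\,\psi_i(+\infty)$ for all $i$, with $\kappa$
independent of $i$, then $\Sigma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each term of the expanded determinant is a bounded function of one index
times a product of summable functions of the other $r$ indices. Any $r$ of
the indices range freely over $\Z^r$. This proves absolute convergence and
(a).

For (b), expand along the first two columns. The minor from rows $i$ and $j$
is
\begin{equation*}
\psi_i(k_i)\psi_j(k_j+1)-\psi_i(k_i+1)\psi_j(k_j),
\end{equation*}
and its cofactor depends only on the other indices. Fixing these fixes
$k_i+k_j=m$. The minor is then $B(k_i)-B(k_i+1)$, where
$B(k)=\psi_i(k)\psi_j(m+1-k)$. Both limits $B(\pm\infty)$ equal
$\kappa\,\psi_i(+\infty)\psi_j(+\infty)$, so the sum over $k_i$ is zero.
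\end{proof}

We use part (b) as follows. Let $s$ and $s'$ be lists of $d$ nonzero numbers
with the same product, such that $s'_\nu\in s_\nu q^{\Z}$ for all $\nu$. Put
\begin{equation}\label{PQ}
P(t)=\prod_\nu(1-s_\nu t),\quad Q(t)=\prod_\nu(1-s'_\nu t),\quad
\phi(t)=\prod_\nu\frac{(s_\nu t)_\infty}{(s'_\nu t)_\infty}.
\end{equation}
Then $\phi$ is rational, $\phi(0)=1$, and $\phi(qt)=\phi(t)Q(t)/P(t)$.
Because the products agree, $\kappa=\phi(\infty)$ is finite and nonzero, and
$Q-P$ has degree less than $d$.

\begin{Lemma}\label{van}
Suppose $P\ne Q$. Let $p_1,\dots,p_r$ be polynomials of degree less than $d$,
without constant term, whose span contains $Q-P$. Let $t_i=\tau_iq^{k_i}$ for
$0\le i\le r$, where no $\tau_is_\nu$ lies in $q^{\Z}$, and put
\begin{equation*}
R=\frac{\det_{0\le i\le r}\big(P(t_i),p_1(t_i),\dots,p_r(t_i)\big)}
{P(t_0)\cdots P(t_r)}.
\end{equation*}
Then, with absolute convergence,
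\begin{equation*}
\sum_{\bk\in\Z^r,\ k_0=-|\bk|}R\,\phi(t_0)\phi(t_1)\cdots\phi(t_r)=0,
\qquad
\sum_{\bk\in\Z^r,\ k_0=|\bk|}R\,\frac{\phi(t_1)\cdots\phi(t_r)}{\phi(qt_0)}=0.
\end{equation*}
\end{Lemma}

\begin{proof}
After column operations we may assume $p_1=Q-P$. Move every factor that
depends on $t_i$ into row $i$. All entries outside the first column become
rational functions of $t_i$ that vanish at $0$ and $\infty$, so they decay
geometrically as $k_i\to\pm\infty$. In the first sum, row $i$ begins with
$\phi(t_i)$ and $\phi(qt_i)-\phi(t_i)$. Hence Lemma~\ref{sum}(b) applies with
$\psi_i(k)=\phi(\tau_iq^k)$.

In the second sum only row $0$ is different. It begins with $1/\phi(qt_0)$
and $1/\phi(t_0)-1/\phi(qt_0)$. Replace $k_0$ by $-k_0$ and take
$\psi_0(k)=1/\phi(\tau_0q^{1-k})$. Then $\psi_0(-\infty)=1$ and
$\psi_0(+\infty)=1/\kappa$, so Lemma~\ref{sum}(b) applies again.
\end{proof}

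\section{The matrix inversions}\label{secmmi}

Let $a$, $b$, $c_1,\dots,c_r$, $x_1,\dots,x_r$ be generic, and put
$y_j=c_j/x_j$. We call the situations of \cite[Thms.~3.1, 3.3, 3.5]{S} Cases
I, II and III. Define lists $u$ and $v$, and extend the index $\bk$ by $k_0$,
as follows.
\begin{equation}\label{uv}
\begin{array}{c|c|cc|cc|c}
\text{Case}&\text{type}&u_0&u_i\ (i\ge1)&v_0&v_j\ (j\ge1)&k_0\\\hline
\mathrm{I}&A&1/a&x_i&a/b&y_j&-|\bk|\\
\mathrm{II}&A&b/C&x_i&a/b&y_j&|\bk|\\
\mathrm{III}&C&\text{none}&\sqrt a\,x_i&\sqrt a/b&y_j/\sqrt a&\text{none}
\end{array}
\end{equation}
In each case, $N(u,v)$ is exactly the quotient of infinite products that
precedes $f_{\bn\bk}$ in \cite{S}. The three pairs of matrices share the
factors
\begin{align*}
\hat f_{\bn\bk}&=N(u,v)
\prod_{1\le i<j\le r}\frac{y_iq^{n_i}-y_jq^{n_j}}{y_i-y_j}
\prod_{i,j=1}^r\frac1{(qx_iy_j)_{k_i+n_j}}\\
&\qquad\times\prod_{i=1}^r\frac{1-by_iq^{n_i+|\bn|}/a}
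{(1-by_i/a)\,(ax_iq/b)_{k_i-|\bn|}},\\
\hat g_{\bk\bl}&=q^{|\bk|-r|\bl|}
\prod_{1\le i<j\le r}\frac{x_iq^{k_i}-x_jq^{k_j}}{x_i-x_j}
\prod_{i,j=1}^r(x_iy_j)_{k_i+l_j}\prod_{i=1}^r(ax_i/b)_{k_i-|\bl|}.
\end{align*}

\begin{Theorem}[The three multilateral matrix inverses]\label{main}
In Case~{\rm I}, let
\begin{align*}
f_{\bn\bk}&=\hat f_{\bn\bk}\,(b)_{|\bk|+|\bn|}
\prod_{i=1}^r(a/y_i)_{|\bk|-n_i},\\
g_{\bk\bl}&=\frac{\hat g_{\bk\bl}}{(bq)_{|\bk|+|\bl|}}
\prod_{i=1}^r\frac{1-ax_iq^{k_i+|\bk|}}{(1-ax_i)\,(aq/y_i)_{|\bk|-l_i}}.
\end{align*}
In Case~{\rm II}, let
\begin{align*}
f_{\bn\bk}&=\hat f_{\bn\bk}\,(a/C)_{|\bk|-|\bn|}
\prod_{i=1}^r(by_i/C)_{|\bk|+n_i},\\
g_{\bk\bl}&=\frac{\hat g_{\bk\bl}\,(1-aq^{2|\bk|})}{(1-a)\,(aq/C)_{|\bk|-|\bl|}}
\prod_{i=1}^r\frac{1-bq^{|\bk|-k_i}/Cx_i}{(1-b/Cx_i)\,(by_iq/C)_{|\bk|+l_i}}.
\end{align*}
In Case~{\rm III}, let
\begin{align*}
f_{\bn\bk}&=\hat f_{\bn\bk}\,\varepsilon_{\bn}
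\prod_{i,j=1}^r(ax_i/y_j)_{k_i-n_j}
\prod_{i=1}^r\frac{1-bq^{|\bn|-n_i}/y_i}{1-b/y_i}\,(bx_i)_{k_i+|\bn|},\\
g_{\bk\bl}&=\frac{\hat g_{\bk\bl}\,q^{(1-r)|\bl|}}
{\prod_{i,j=1}^r(ax_iq/y_j)_{k_i-l_j}\prod_{i=1}^r(bx_iq)_{k_i+|\bl|}}
\prod_{1\le i\le j\le r}\frac{1-ax_ix_jq^{k_i+k_j}}{1-ax_ix_j},
\end{align*}
where
\begin{equation}\label{eps}
\varepsilon_{\bn}=\prod_{1\le i<j\le r}
\frac{1-y_iy_jq^{n_i+n_j}/a}{1-y_iy_j/a}.
\end{equation}
In each case the two matrices are inverses of each other. That is,
\begin{equation*}
\sum_{\bk\in\Z^r}f_{\bl\bk}\,g_{\bk\bl'}=\delta_{\bl\bl'}
\qquad\text{and}\qquad
\sum_{\bl\in\Z^r}g_{\bk'\bl}\,f_{\bl\bk}=\delta_{\bk\bk'},
\end{equation*}
and both series converge absolutely.
\end{Theorem}

\begin{proof}
\emph{Step 1: change of notation.}
Put $l_0=-|\bl|$, $z_i=u_iq^{k_i}$ and $w_j=v_jq^{l_j}$, so that $W=V$. Define
$z'$ and $w'$ from $\bk'$ and $\bl'$ in the same way. Let $\Gamma(z,w)$ be
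\begin{equation*}
\prod_{i,j}\frac1{(z_iw_j)_\infty},\qquad
\prod_j\frac{(qz_0w_j)_\infty}{\prod_{i\ge1}(z_iw_j)_\infty},\qquad
\prod_{i,j}\frac1{(w_jz_i^\pm)_\infty}
\end{equation*}
in Cases I, II, III respectively. We claim that
\begin{equation}\label{gauge}
g_{\bk\bl}=\alpha_{\bk}\,\beta_{\bl}\,\Gamma(z,w),\qquad
f_{\bl\bk}\,g_{\bk\bl}=\frac{K(z,w)}{E(u,v)},
\end{equation}
with nonzero factors $\alpha_{\bk}$ and $\beta_{\bl}$ whose values will not
matter.

The first formula follows from $(t)_m=(t)_\infty/(tq^m)_\infty$. In Cases I
and III one first rewrites the shifted factorials in the denominator by
$1/(q/t)_{-m}=(-t)^{-m}q^{-\binom m2}(t)_m$. Here $(t,m)=(u_0v_j,k_0+l_j)$,
respectively $(v_j/u_i,l_j-k_i)$. The terms of the exponent that mix $\bk$
and $\bl$ cancel in the product over $j$, since $l_0+\dots+l_r=0$.

In $f_{\bl\bk}g_{\bk\bl}$ the shifted factorials pair off by
$(t)_m/(qt)_m=(1-t)/(1-tq^m)$. Write $\Delta_+(z)=\Delta(z_1,\dots,z_r)$.
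Then $f_{\bl\bk}g_{\bk\bl}/N(u,v)$ is the following expression, divided by
its value at $\bk=\bl=\mathbf 0$:
\begin{align*}
\mathrm{I}:\quad&q^{|\bk|-r|\bl|}\,
\frac{\Delta_+(z)\prod_{i\ge1}(1-z_i/z_0)\cdot
\Delta_+(w)\prod_{j\ge1}(1-w_j/w_0)}
{\prod_j(1-1/z_0w_j)\prod_{i\ge1,\,j}(1-z_iw_j)},\\
\mathrm{II}:\quad&q^{|\bk|-r|\bl|}\,(1-ZW)\,
\frac{\Delta_+(z)\prod_{i\ge1}(1-z_0/z_i)\cdot
\Delta_+(w)\prod_{j\ge1}(1-w_j/w_0)}{\prod_{i,j}(1-z_iw_j)},\\
\mathrm{III}:\quad&q^{|\bk|+(1-2r)|\bl|}\,
\frac{\Delta(z)\prod_{i\le j}(1-z_iz_j)}{\prod_{i,j}(1-z_iw_j^\pm)}\\
&\qquad\times\Delta_+(w)\prod_{1\le i<j\le r}(1-w_iw_j)
\prod_{j\ge1}(1-w_j^\pm/w_0).
\end{align*}
Compare this with \eqref{K}. In Case I the factor $1-ZW$ is constant, and in
Case III we use $(1-st)(1-s/t)=s(\tilde s-\tilde t)$. The factors agree up to
constants and powers of $q$. The exponents contributed by the numerator in
$z$, the numerator in $w$, and the denominator are
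\begin{equation*}
\begin{array}{r@{\qquad}ccc}
\mathrm{I}:&r|\bk|,&r|\bl|,&-(r+1)|\bk|;\\
\mathrm{II}:&-|\bk|,&r|\bl|,&0;\\
\mathrm{III}:&r|\bk|,&(2r-1)|\bl|,&-(r+1)|\bk|.
\end{array}
\end{equation*}
In each case they cancel the leading power of $q$. Thus
$f_{\bl\bk}g_{\bk\bl}=N(u,v)K(z,w)/K(u,v)$, and Lemma~\ref{fs} completes the
proof of \eqref{gauge}.

By \eqref{gauge}, the theorem is equivalent to the two relations
\begin{subequations}\label{orth}
\begin{align}
\sum_{\bk\in\Z^r}K(z,w)\,\frac{\Gamma(z,w')}{\Gamma(z,w)}
&=\delta_{\bl\bl'}\,E(u,v),\label{orthk}\\
\sum_{\bl\in\Z^r}K(z,w)\,\frac{\Gamma(z',w)}{\Gamma(z,w)}
&=\delta_{\bk\bk'}\,E(u,v).\label{orthl}
\end{align}
\end{subequations}
We prove these for all generic $u$ and $v$.

\smallskip
\emph{Step 2: the diagonal.}
Here the summand is $K(z,w)$, which we sum entry by entry using \eqref{zsum}.
In type $A$, Lemma~\ref{sum}(a) gives $\sum_{\bk}K_A(z,w)=E_A(u,w)$; in Case
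II replace $k_0$ by $-k_0$ first. Since $K_A(z,w)=K_A(w,z)$, it also gives
$\sum_{\bl}K_A(z,w)=E_A(v,z)$. In type $C$ it gives
$\sum_{\bl}K_C(z,w)=E_C(z,v)$.

For the remaining sum, subtract row $0$ of $K_C$ from the other rows. This
leaves an $r\times r$ determinant whose $i$th column depends only on $k_i$
and is summable by \eqref{zsum}. Hence $\sum_{\bk}K_C(z,w)=E_C(u,w)$. By
periodicity and the symmetry of $E_A$, all these values equal $E(u,v)$.

\smallskip
\emph{Step 3: off the diagonal.}
Five of the six relations are instances of Lemma~\ref{van}, with the
following choices. In each row $P\ne Q$, because the parameters are generic.
\begin{equation*}
\begin{array}{l|c|c|c|c}
\text{relation}&s&s'&(t_0,\dots,t_r)&p_j(t)\\\hline
\eqref{orthk},\ \mathrm{I\ and\ II}&w&w'&z&t^j\\
\eqref{orthl},\ \mathrm{I}&z&z'&w&t^j\\
\eqref{orthl},\ \mathrm{II}&(z_0',z_1,\dots,z_r)&(z_0,z_1',\dots,z_r')&w&t^j\\
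\eqref{orthl},\ \mathrm{III}&(z_i,1/z_i)_{i=1}^r&(z'_i,1/z'_i)_{i=1}^r&w&
t^r\,\tilde t^{\,j-1}
\end{array}
\end{equation*}
In the first three rows $d=r+1$, and Vandermonde's determinant gives
\begin{equation*}
R=\pm\Big(1-t_0\cdots t_r\prod_\nu s_\nu\Big)\,
\frac{\Delta(t_0,\dots,t_r)}{P(t_0)\cdots P(t_r)}.
\end{equation*}
In the first two rows this is a constant multiple of $K_A(z,w)$. The ratio of
the $\Gamma$'s is $\prod_i\phi(t_i)$ in Case I and
$\phi(t_1)\cdots\phi(t_r)/\phi(qt_0)$ in Case II, as the lemma requires.

In the third row the ratio of the $\Gamma$'s is
\begin{equation*}
\prod_j\phi(w_j)\,\frac{1-z_0w_j}{1-z_0'w_j}.
\end{equation*}
The extra factors turn the denominator of $K_A$ into $\prod_jP(w_j)$. The
factors $1-ZW$ and $1-W\prod_\nu s_\nu$ are nonzero and independent of $\bl$.
So the summand is a constant multiple of $R\prod_j\phi(w_j)$.

In the fourth row $d=2r$ and $P(t)=t^r\prod_i(\tilde t-\tilde z_i)$, with a
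similar formula for $Q$. Hence $Q-P$ lies in the span of the $p_j$, and
$R=\pm\Delta(\tilde w)/\prod_{i,j}(\tilde w_j-\tilde z_i)$ is a constant
multiple of $K_C(z,w)$. The ratio of the $\Gamma$'s is $\prod_j\phi(w_j)$.

It remains to treat \eqref{orthk} in Case III. Take $s=w$ and $s'=w'$ in
\eqref{PQ}. We have $P(t)P(1/t)=W\prod_j(\tilde w_j-\tilde t)$ and
$\Delta(\tilde z)\prod_i(z_i-1/z_i)=\pm\det_{1\le i,j\le r}(z_i^j-z_i^{-j})$.
So the sum is a constant times $\det_{1\le i,j\le r}\big(L_i(t^j-t^{-j})\big)$,
where
\begin{equation*}
L_i(p)=\sum_{t\in u_iq^{\Z}}p(t)\,\frac{\phi(t)\phi(1/t)}{P(t)P(1/t)}.
\end{equation*}
These series converge absolutely because $P$ has degree $r+1$. Now let
\begin{equation*}
p(t)=Q(t)P(1/t)-P(t)Q(1/t).
\end{equation*}
This Laurent polynomial changes sign under $t\mapsto1/t$, and its coefficient
of $t^{r+1}$ vanishes because $W=W'$. So it is a linear combination of the
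$t^j-t^{-j}$ with $1\le j\le r$. It is nonzero, since
$p(1/w_j)=Q(1/w_j)P(w_j)\ne0$ when $w_j\ne w'_j$. The summand of $L_i(p)$ is
$B(qt)-B(t)$, where $B(t)=\phi(t)\phi(q/t)$ and $B(0)=B(\infty)=\kappa$. Thus
$L_i(p)=0$ for every $i$. The columns of the determinant are therefore
linearly dependent, and it vanishes.
\end{proof}

\section{The balanced ${}_8\psi_8$ summations}\label{sec88}

We now recover the applications in \cite[Sec.~4]{S}. The method is
Schlosser's, namely to invert a terminating Jackson summation. The difference
is that no ${}_6\psi_6$ summation enters any longer. Nothing in this section
is used in the proof of Theorem~\ref{main}.

Fix an integer $M\ge0$. For $m\in\Z^{r+1}$ with $m_0+\dots+m_r=M$, write
$vq^m=(v_jq^{m_j})_{j=0}^r$ and
\begin{equation*}
\gamma_m(z)=\frac{\Gamma(z,vq^m)}{\Gamma(z,v)},\qquad
\omega_m=(q)_M\,\frac{\Delta(vq^m)}{\Delta(v)}
\prod_{i,j=0}^r\frac1{(qv_j/v_i)_{m_j}}.
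\end{equation*}
Note that $\omega_m=0$ unless all $m_j\ge0$. We quote two finite sums over
such $m$, in the form of \cite[Thms.~5.1 and 6.1]{R1} with nome $p=0$. The
first is Milne's $A_r$ Jackson summation: if $\mu=a_0\cdots a_{r+1}V$, then
\begin{equation}\label{milne}
\sum_m\omega_m\prod_{j=0}^r\frac{(a_0v_j,\dots,a_{r+1}v_j)_{m_j}}{(\mu v_j)_{m_j}}
=\frac{(\mu/a_0,\dots,\mu/a_{r+1})_M}{\prod_{j=0}^r(\mu v_j)_M}.
\end{equation}
The second is Schlosser's $D_r$ Jackson summation:
\begin{multline}\label{dr}
\sum_m\frac{\omega_m}{\prod_{0\le i<j\le r}(v_iv_j)_{m_i+m_j}}
\prod_{j=0}^r\frac{q^{\binom{m_j}2}v_j^{m_j}\prod_{i=1}^r(v_jz_i^\pm)_{m_j}}
{(\lambda v_j,q^{1-M}v_j/\lambda)_{m_j}}\\
=(-\lambda q^{M-1})^M\,
\frac{\prod_{i=1}^r(\lambda z_i^\pm)_M}{\prod_{j=0}^r(\lambda v_j^\pm)_M}.
\end{multline}

\begin{Theorem}[Three ${}_8\psi_8$ summations]\label{88}
Let $\lambda$ be a further generic parameter. In Case~{\rm I}, let
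\begin{equation*}
H(z)=\frac{(UV)_M\prod_i(\lambda/z_i)_M}{\prod_j(\lambda v_j)_M},\qquad
\rho_m=\omega_m\prod_j\frac{(\lambda v_j/UV)_{m_j}}{(\lambda v_j)_{m_j}}.
\end{equation*}
In Case~{\rm II}, let $\lambda'=qu_0^2/\lambda UV$ and
\begin{equation*}
H(z)=\frac{(qz_0/\lambda,qz_0/\lambda')_M\prod_{i\ge1}(qz_0/z_i)_M}
{\prod_j(qz_0v_j)_M},\qquad
\rho_m=\omega_m\prod_j(\lambda v_j,\lambda'v_j)_{m_j}.
\end{equation*}
In Case~{\rm III}, let $H(z)$ be the right-hand side of \eqref{dr}, and let
$\rho_m$ be its summand without the factors $(v_jz_i^\pm)_{m_j}$. Then, for
every $m\in\Z^{r+1}$ with $m_0+\dots+m_r=M$,
\begin{equation}\label{88gl}
\sum_{\bk\in\Z^r}K(z,vq^m)\,\frac{H(z)}{\gamma_m(z)}
=\rho_m\,\frac{K(u,v)}{N(u,v)}.
\end{equation}
\end{Theorem}

\begin{proof}
In each case $H(z)=\sum_n\rho_n\gamma_n(z)$, a finite sum. In Case I this is
\eqref{milne} with $(a_0,\dots,a_{r+1})=(z_0,\dots,z_r,\lambda/UV)$ and
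$\mu=\lambda$. In Case II it is \eqref{milne} with
$(a_0,\dots,a_{r+1})=(z_1,\dots,z_r,\lambda,\lambda')$ and $\mu=qz_0$. In Case
III it is \eqref{dr}. Insert this expansion into \eqref{88gl}, and apply
\eqref{orthk} with $w=vq^m$ and $w'=vq^n$. Only the term $n=m$ survives, and
it equals $\rho_mE(u,v)$.
\end{proof}

\begin{Remark}\rm
To pass to the notation of \cite{S}, rename our summation index $\bn$ and put
$m=(M-|\bk|,k_1,\dots,k_r)$. Take $u$ and $v$ from \eqref{uv} with $d$ in
place of $b$, and multiply $v_0$ by $q^{-M}$. Take $\lambda=q/b$, $bd/aC$ and
$bq^{-M}/\sqrt a$ in the three cases. The series \eqref{88gl}, divided by its
term at the origin, is then the series of \cite[Thms.~4.1, 4.3, 4.5]{S}
respectively. Two misprints there must be corrected:
$(dq/Cx_i)_{|\bn|-n_i}$ in Theorem~4.3 should be $(d/Cx_i)_{|\bn|-n_i}$, and
$(ax_ix_jq/c_i)_{n_i}$ in Theorem~4.5 should be $(ax_ix_jq/c_j)_{n_i}$. We
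leave the product sides in the symmetric form \eqref{88gl}.
\end{Remark}

\appendix
\section{The omitted factor}

The matrix printed in \cite[Thm.~3.5]{S} is
$f^\circ_{\bn\bk}=f_{\bn\bk}/\varepsilon_{\bn}$, with $\varepsilon_{\bn}$ as in
\eqref{eps}. Theorem~\ref{main} shows that
\begin{equation*}
\sum_{\bk\in\Z^r}f^\circ_{\bn\bk}\,g_{\bk\bl}
=\delta_{\bn\bl}/\varepsilon_{\bn}.
\end{equation*}
So the printed statement holds for $r=1$, where $\varepsilon_{\bn}=1$, and the
correction is forced for $r\ge2$.

The original derivation calls for the same factor. When Gustafson's $C_r$
summation is specialized as in \cite{S} with $\bn=\bl$, its product side
contains
\begin{equation*}
\prod_{1\le i<j\le r}\br{w_iw_j}
=\prod_{1\le i<j\le r}\frac{\theta(w_iw_j)}{1-w_iw_j},
\end{equation*}
and $\varepsilon_{\bl}$ is needed to cancel these denominators.

In the first orthogonality relation the omission only rescales the rows. In
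the dual relation it removes a factor from inside the sum, which accounts for
the failure reported in \cite[Rem.~3.6]{S}. Once $\varepsilon_{\bk}$ is
inserted into the series displayed there, that series is a multiple of
\eqref{orthl} in Case III, and it has the expected value.

\end{document}
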